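\documentclass[12pt]{amsart}
\usepackage{times,fullpage}
\usepackage{latexsym,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DO}{\mathcal{DO}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}

\title{A short solution of Hirzebruch's problem on Chern numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{primary 57R20, 57R77; secondary 14M10, 14M25}
\keywords{Chern numbers, Hirzebruch problem, projective bundles, complete intersections}

\begin{document}

\begin{abstract}
We give a short proof of Kotschick's theorem that the Euler and Pontryagin numbers span all the linear
combinations of Chern numbers which depend only on the oriented smooth manifold underlying a complex projective
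variety. The proof uses explicit diffeomorphisms between toric varieties and one pair of three-dimensional
complete intersections. It needs no surface geography and no four-dimensional topology. We also recover the
companion theorems on unoriented invariance and on bounds in terms of Betti numbers.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Statement of results}

Problem~31 in Hirzebruch's list of 1954~\cite{Hir1} asks for the topologically invariant linear combinations of
the Chern numbers of algebraic varieties. It was solved by Kotschick~\cite{Kot}, whose main theorem is stated next.
Throughout, a \emph{variety} is a smooth connected complex projective variety, and combinations have rational
coefficients.

\begin{thm}\label{t:DO}
The combinations of Chern numbers that take equal values on any two orientation-preservingly diffeomorphic varieties
are exactly the combinations of the Euler number and the Pontryagin numbers.
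\end{thm}

The purpose of this note is to give a simpler proof. Apart from textbook material, it relies on a single result,
the Wall--Jupp classification of simply connected six-manifolds. This is applied once, to two explicit
three-folds with $b_2=1$.

The same argument leads to the other results of~\cite{Kot}.

\begin{thm}\label{t:D}
The multiples of the Euler number are the only combinations of Chern numbers of varieties that are invariant under all
homeomorphisms. In complex dimension $n\geq 3$ they are also the only ones invariant under all diffeomorphisms.
\end{thm}

In dimension two both Chern numbers are invariant under all diffeomorphisms. This is a separate theorem of
Seiberg--Witten theory~\cite{BLMS}, which is quoted in~\cite{Kot} and which we neither use nor reprove.

\begin{thm}\label{t:Betti}
The combinations of Chern numbers that are bounded on every set of varieties with fixed Betti numbers are exactly
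the combinations of the numbers $\chi_p=\sum_q(-1)^qh^{p,q}$.
\end{thm}

\subsection*{History and outline}

Diffeomorphic varieties with different Chern numbers first appeared in work of Borel and Hirzebruch~\cite{BH}.
Kotschick proved Theorem~\ref{t:DO} in dimensions at most four in~\cite{JTop}, and in general in~\cite{Kot}; see~\cite{KS}
for the extension to Hodge numbers. His proof starts from orientation-reversingly homeomorphic surfaces of non-zero
signature~\cite{MA}, whose existence was deduced from the geography results of Persson~\cite{P}, Chen~\cite{Chen}
and Moishezon--Teicher~\cite{MT}. Holomorphic bundles with matching Chern classes are constructed on these surfaces and
compared across an $h$-cobordism. The $h$-cobordism theorem then shows that their projectivisations are diffeomorphic.

We keep the formal framework of~\cite{Kot}, which goes back to Kahn~\cite{Kahn}: one looks for generators of the
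cobordism ring among differences of diffeomorphic varieties. This is set up in Section~\ref{s:cob}. Our observation is
that in every dimension $k\geq 3$ such a generator comes from conjugating one factor of $\C P^1\times\C P^1$, see
Section~\ref{s:bundles}. What remains of the problem is then to exhibit two diffeomorphic three-folds with
different $c_1c_2$, which is done in Section~\ref{s:three}. Section~\ref{s:proof} completes the proof of Theorem~\ref{t:DO}.

The examples themselves are not new. The bundles are generalized Bott manifolds, for which diffeomorphisms of this kind
are familiar, cf.~\cite{CMS}. Similar bundles over products with Dolgachev surfaces were used by Schreieder and
Tasin~\cite{ST} to produce unbounded Chern numbers. The two three-folds were found by Wang and Du~\cite{WD}, and we check
their properties by hand. Wang, Yu and Wang~\cite{WYW} noted that they have different $c_1c_2$, and used several
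such pairs to reprove Theorem~\ref{t:DO} in dimension three.

Section~\ref{s:other} is not needed for Theorem~\ref{t:DO}. It contains the proofs of Theorems~\ref{t:D}
and~\ref{t:Betti}. The two-dimensional case of Theorem~\ref{t:D} amounts to the existence of surfaces like those
of~\cite{MA}, and we construct them directly, without geography theorems.

\section{Complex cobordism}\label{s:cob}

Let $\Omega_n$ be the space of formal rational combinations of $n$-dimensional varieties, modulo those on which all
Chern numbers vanish. The sum $\Omega_\star$ of these spaces is the rational complex cobordism ring, but we
need only the elementary facts proved in this section.

Let $s_k$ be the characteristic class given by the sum of the $k$-th powers of the Chern roots. For a partition
$I=(i_1,\ldots,i_l)$ of $n$, let $s_I$ be the characteristic number defined by the product $s_{i_1}\cdots s_{i_l}$.
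By Newton's identities the $s_I$ have the same span as the Chern numbers. In particular $\dim\Omega_n$ is at most the
number $\pi(n)$ of partitions of $n$. The class $s_k$ of $M\times N$ is the sum of the pullbacks of the classes $s_k$ of
$M$ and $N$, so the Cartesian product makes $\Omega_\star$ a graded ring.
The following lemma is due to Thom, cf.~\cite[\S 16]{MS}.

\begin{lem}\label{l:Thom}
Suppose that $\beta_k\in\Omega_k$ satisfies $s_k(\beta_k)\neq 0$ for each $k\geq 1$. Then the monomials
$\beta_J=\beta_{j_1}\cdots\beta_{j_l}$, with $J$ a partition of $n$, form a basis of $\Omega_n$, and the $s_I$ form
a basis of its dual space.
\end{lem}
\begin{proof}
Expanding $s_I(\beta_J)$ gives one term for each way of distributing the parts of $I$ among the factors of $\beta_J$
so that the parts given to a factor add up to its dimension. Thus $s_I(\beta_J)=0$ unless $I$ refines $J$, and
$s_J(\beta_J)$ is a positive multiple of $s_{j_1}(\beta_{j_1})\cdots s_{j_l}(\beta_{j_l})$. The matrix
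$(s_I(\beta_J))$ is therefore triangular with non-zero diagonal.
\end{proof}

\begin{defn}
Let $\D_n\subset\Omega_n$ be the span of the classes $[M]-[N]$ with $M$ and $N$ diffeomorphic varieties. Define
$\DO_n\subset\D_n$ in the same way, allowing only diffeomorphisms that preserve the complex orientations.
\end{defn}

Both $\D_\star$ and $\DO_\star$ are ideals. As in~\cite{JTop,Kot}, we note that
\begin{equation}\label{eq:odd}
\D_n=\DO_n \qquad\text{for odd } n .
\end{equation}
Indeed, passing from $N$ to the complex conjugate variety multiplies $c_i$ by $(-1)^i$ and the fundamental class by
$(-1)^n$. For odd $n$ this reverses the orientation and leaves all Chern numbers unchanged.

In Section~\ref{s:proof} we shall prove:

\begin{thm}\label{t:gen}
There are classes $\beta_k\in\Omega_k$ with $s_k(\beta_k)\neq 0$ for all $k\geq 1$, such that $\beta_k\in\D_k$ for
all $k\geq 3$, and $\beta_1\beta_2\in\D_3$.
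\end{thm}

Let us deduce Theorem~\ref{t:DO} from this, in dimension $n\geq 1$. By~\eqref{eq:odd}, the ideal $\DO_\star$ contains
$\beta_k$ for all odd $k\geq 3$, and $\beta_1\beta_k$ for all even $k\geq 2$. Hence $\Omega_n/\DO_n$ is spanned by
$\beta_1^n$ and by the monomials in generators of even index. Its dual is the space of invariant combinations, which
therefore has dimension at most $1+\pi(n/2)$. Here $\pi(n/2)=0$ if $n$ is odd.

The Euler and Pontryagin numbers are invariant, and they span a space of exactly this dimension. For the Pontryagin
classes are the elementary symmetric functions of the squares of the Chern roots, so the Pontryagin numbers have the
same span as the $\pi(n/2)$ independent numbers $s_I$ with all parts even. These vanish on $(\C P^1)^n$, whereas the
Euler number does not. Thus Theorem~\ref{t:gen} implies Theorem~\ref{t:DO}.

\section{Two three-folds with useful properties}\label{s:three}

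We use the following classical result.

\begin{thm}[Wall~\cite{W6}, Jupp~\cite{J}]\label{t:WJ}
Let $M$ and $N$ be closed oriented simply connected smooth six-manifolds with torsion-free homology and equal third Betti
numbers. Suppose that some isomorphism $H^2(M;\Z)\to H^2(N;\Z)$ preserves the triple cup product form and
the linear form given by $p_1$, and that its reduction modulo $2$ sends $w_2(M)$ to $w_2(N)$. Then $M$ and $N$ are
diffeomorphic.
\end{thm}

\begin{prop}[cf.~\cite{WD,WYW}]\label{p:three}
Let $V\subset\C P^9$ and $W\subset\C P^{10}$ be smooth complete intersections of multidegrees
$$
(70,16,16,14,7,6)\qquad\text{and}\qquad (56,49,8,6,5,4,4) \ .
$$
Then $V$ and $W$ are diffeomorphic, and $c_1c_2(V)\neq c_1c_2(W)$.
\end{prop}
\begin{proof}
Consider a smooth complete intersection of multidegree $(d_1,\ldots,d_r)$ in $\C P^{r+3}$. By the Lefschetz theorem and
Poincar\'e duality it is simply connected with torsion-free homology, $H^2$ is generated by the hyperplane class $h$,
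and $b_3=4-c_3$. The class $h^3$ evaluates to $d=d_1\cdots d_r$. The normal bundle is the sum of the $\OO(d_i)$, so
$$
s_k=t_kh^k \qquad\text{with}\qquad t_k=r+4-\sum_i d_i^k \ .
$$
Newton's identities give
$$
c_1=t_1h \ ,\quad p_1=t_2h^2 \ ,\quad 2c_2=(t_1^2-t_2)h^2 \ ,\quad 6c_3=(t_1^3-3t_1t_2+2t_3)h^3 \ .
$$
In the two cases at hand the values are as follows:
$$
\begin{array}{c|cccc}
 & d & t_1 & t_2 & t_3\\ \hline
V & 2^{11}\cdot 3\cdot 5\cdot 7^3 & -119 & -5683 & -354485\\
W & 2^{11}\cdot 3\cdot 5\cdot 7^3 & -121 & -5683 & -294235
\end{array}
$$
Thus matching the hyperplane classes preserves the cup product form, $p_1$, and $w_2$, the reduction of $c_1$ modulo $2$.
The Euler numbers, and hence the third Betti numbers, agree because
$$
1685159+2028831+708970=1771561+2062929+588470 \ ,
$$
the two sides being the values of $-t_1^3+3t_1t_2-2t_3$. By Theorem~\ref{t:WJ} the three-folds are diffeomorphic.
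Finally, $2c_1c_2=d\,t_1(t_1^2-t_2)$ differs for the two, since they have the same $d$ and the same $t_2<0$, but different $t_1$.
\end{proof}

\section{Projective space bundles over the quadric}\label{s:bundles}

Let $Q=\C P^1\times\C P^1$, and let $u,v\in H^2(Q;\Z)$ be the pullbacks of the hyperplane classes of the factors. For
$a\in\Z$ let $\LL_a=\OO(a,1)$, with first Chern class $\ell=au+v$. For $k\geq 3$ the bundle of lines
$$
P_{k,a}=\PP(\LL_a\oplus\OO^{\oplus(k-2)})\longrightarrow Q
$$
is a toric variety of dimension $k$.

\begin{prop}\label{p:bundles}
The varieties $P_{k,a}$ and $P_{k,-a}$ are diffeomorphic, and
$$
s_k(P_{k,a})=(k-2)(k+1)\,a \ .
$$
\end{prop}
\begin{proof}
Let $\tau\colon Q\to Q$ be complex conjugation on the first factor and the identity on the second. Then
$\tau^*u=-u$ and $\tau^*v=v$, so $\tau^*\LL_{-a}$ and $\LL_a$ have the same first Chern class. They are therefore
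isomorphic as smooth complex line bundles, and $\tau$ lifts to a diffeomorphism $P_{k,a}\to P_{k,-a}$.

Let $y$ be the first Chern class of the fibrewise hyperplane bundle on $P_{k,a}$. The standard formulae for a projective
bundle read
\begin{equation}\label{eq:bundle}
c(P_{k,a})=(1+2u)(1+2v)(1+y+\ell)(1+y)^{k-2} \ ,\qquad y^{k-1}=-\ell y^{k-2} \ ,
\end{equation}
and $uvy^{k-2}$ evaluates to $1$. Since $u^2=v^2=\ell^3=0$, we find
$$
s_k=(y+\ell)^k+(k-2)y^k=\Big((k-1)-k+\binom{k}{2}\Big)\ell^2y^{k-2} \ .
$$
The formula follows because $\ell^2=2a\,uv$.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{t:gen}]
Put
$$
\beta_1=[\C P^1] \ ,\qquad \beta_2=4[\C P^2]-3[Q] \ ,\qquad \beta_k=[P_{k,1}]-[P_{k,-1}] \quad\text{for } k\geq 3 \ .
$$
Then $s_1(\beta_1)=2$ and $s_2(\beta_2)=12$. For $k\geq 3$, Proposition~\ref{p:bundles} gives $s_k(\beta_k)\neq 0$ and
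$\beta_k\in\D_k$.

By Lemma~\ref{l:Thom}, the three-folds of Proposition~\ref{p:three} satisfy
$$
[V]-[W]=\lambda\beta_1^3+\mu\beta_1\beta_2+\nu\beta_3
$$
for some $\lambda,\mu,\nu\in\Q$. The Euler number is multiplicative. It vanishes on $[V]-[W]$, on $\beta_2$ and on
$\beta_3$, but not on $\beta_1$, so $\lambda=0$. Each $P_{3,a}$ is rational and so has $c_1c_2=24\chi(\OO)=24$.
Hence $c_1c_2$ vanishes on $\beta_3$. It does not vanish on $[V]-[W]$, so $\mu\neq 0$. As $[V]-[W]$ and $\beta_3$
lie in $\D_3$, so does $\beta_1\beta_2$.
\end{proof}

This completes the proof of Theorem~\ref{t:DO}.

\section{Betti numbers and unoriented invariance}\label{s:other}

We continue to use the generators $\beta_k$ of Section~\ref{s:proof}.

\begin{proof}[Proof of Theorem~\ref{t:Betti}]
The $\chi_p$ are combinations of Chern numbers by the Hirzebruch--Riemann--Roch theorem, and they are bounded by the Betti
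numbers because of the Hodge decomposition. The polynomial $\sum_p\chi_pt^p$ is multiplicative, with values $1-t$ on
$\beta_1$ and $(1+t)^2$ on $\beta_2$. The polynomials $(1-t)^{n-2j}(1+t)^{2j}$ are linearly independent, so in dimension $n$
the $\chi_p$ span a space of dimension at least $[n/2]+1$.

In~\eqref{eq:bundle} the parameter $a$ occurs only through $au$, and $u^2=0$. The Chern numbers of $P_{k,a}$ are
therefore affine functions of $a$, that is, $[P_{k,a}]=[P_{k,0}]+\frac a2\beta_k$. For any variety $M$ the Betti numbers
of $P_{k,a}\times M$ are independent of $a$. Thus a bounded combination vanishes on $\beta_k\cdot[M]$ for all $k\geq 3$
and all $M$. It is then determined by its values on the $[n/2]+1$ monomials $\beta_1^{n-2j}\beta_2^j$, and the theorem
follows by comparing dimensions.
\end{proof}

For Theorem~\ref{t:D} we need a family of surfaces of positive signature $\sigma$ whose Betti numbers do not grow too
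fast. The construction below borrows from Hirzebruch~\cite{Hir84} the idea of pulling back an arrangement of subgroups by a
multiplication map. The use of cyclic covers, and of a special fibre to kill the fundamental group, follows
Urz\'ua~\cite{U} and Roulleau--Urz\'ua~\cite{RU}. We write $e$ for the Euler number.

\begin{lem}\label{l:Sm}
There are simply connected projective surfaces $S_m$, indexed by the positive multiples $m$ of $11$, with
$$
e(S_m)=23m^2+O(m) \qquad\text{and}\qquad \sigma(S_m)=\tfrac{7}{11}m^2+O(m) \ .
$$
\end{lem}
\begin{proof}
Let $z,w$ be affine coordinates on the factors of $Q$, and let $T$ be the blowup of $Q$ at the four points of
$\{0,\infty\}^2$. The functions $z$, $w$, $zw$ and $z/w$ define morphisms $T\to\C P^1$. Their fibres over $\C^*$ are smooth
rational curves of square zero, and any two such fibres meet transversally and only inside $(\C^*)^2$. Consider
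$$
\varphi=\frac{z-2}{z-3}\cdot\frac{(z^m-1)^2\,((zw)^m-1)}{(w^m-1)\,((z/w)^m-1)^2} \ .
$$
The order of $\varphi$ along each curve in $T\setminus(\C^*)^2$ is divisible by $m$, hence by $11$. The rest of its divisor
consists of $4m+2$ of the above fibres. These have $m^2$ quadruple points, at $z^m=w^m=1$. Their other intersections
are the $m^2$ double points at $z^m=w^m=-1$ and $6m$ double points on the curves $z=2$ and $z=3$.

Let $R$ be the blowup of $T$ at the quadruple points, and let $D\subset R$ be the union of the proper transforms of the $4m+2$
fibres. The self-intersections of its components add up to $-4m^2$, and it has $m^2+6m$ nodes. Writing $\approx$ for
equality up to $O(m)$, and using adjunction, we have
$$
e(R)\approx m^2 ,\quad K_R^2\approx -m^2 ,\quad e(D)\approx -m^2 ,\quad D^2\approx -2m^2 ,\quad K_RD\approx 4m^2 .
$$

Let $Z$ be the normalisation of $R$ in the field obtained by adjoining $\varphi^{1/11}$, and let $S_m$ be the minimal
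resolution of $Z$. Along each exceptional curve of $R\to T$ the order of $\varphi$ is $2+1-1-2=0$. So $Z\to R$ is totally
ramified over $D$ and unramified elsewhere, and
$$
e(Z)=11e(R)-10e(D)\approx 21m^2 \ ,\qquad K_Z^2=11\big(K_R+\tfrac{10}{11}D\big)^2\approx\tfrac{559}{11}m^2 \ .
$$
The singularities of $Z$ are cyclic quotient singularities over the nodes of $D$, and they are resolved by chains of
rational curves~\cite[III.5]{BHPV}. At the $m^2$ nodes with $z^m=w^m=-1$ we have $\varphi=\xi\eta^{-2}$ in suitable local
coordinates, so the singularity is of type $\frac1{11}(1,2)$. Its chain consists of two curves $E_1$, $E_2$ of squares $-6$
and $-2$, with discrepancy divisor $-\frac{8}{11}E_1-\frac{4}{11}E_2$. Resolving it raises $e$ by $2$ and lowers $K^2$
by $\frac{32}{11}$. The other $6m$ singularities are of finitely many types and contribute $O(m)$. Hence
$$
e(S_m)\approx 23m^2 \ ,\qquad K_{S_m}^2\approx\tfrac{527}{11}m^2 \ ,\qquad
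\sigma(S_m)=\tfrac13\big(K_{S_m}^2-2e(S_m)\big)\approx\tfrac{7}{11}m^2 \ .
$$

It remains to compute the fundamental group. The function $z$ defines a morphism $g\colon S_m\to\C P^1$. Since the cover is
totally ramified over the curve $w=1$, this curve lifts to a section of $g$. In particular $g$ has connected fibres.
If $U$ is the set of regular values, then $\pi_1(g^{-1}(U))$ is generated by loops in a smooth fibre and loops in the
section, and it surjects onto $\pi_1(S_m)$. The loops in the section are trivial in $S_m$, because the section is a sphere.
The cover is also totally ramified over $z=2$, so $g^{-1}(2)$ is a sphere with chains of spheres attached, each at one
point. This is simply connected, and it is a deformation retract of a neighbourhood containing the nearby fibres. So the
loops in a smooth fibre are trivial in $S_m$ as well.
\end{proof}

We can now recover the existence result of~\cite{MA}.

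\begin{prop}\label{p:XY}
There are simply connected projective surfaces $X$ and $Y$ of non-zero signature such that the intersection form of $X$ is
isomorphic to the negative of that of $Y$.
\end{prop}
\begin{proof}
By Lemma~\ref{l:Sm} we have $b_2^\pm(S_m)=\frac12(23\pm\frac7{11})m^2+O(m)$. So we can choose a large $m$ with
$$
b_2^+(S_m)\neq b_2^+(S_{m+11}) \ ,\qquad b_2^-(S_m)<b_2^+(S_{m+11}) \ ,\qquad b_2^-(S_{m+11})<b_2^+(S_m) \ .
$$
Blow up points of $S_m$ and of $S_{m+11}$ until the last two inequalities become equalities, and call the results $X$
and $Y$. Then $b_2^\pm(X)=b_2^\mp(Y)$ and $\sigma(X)\neq 0$. Both intersection forms are odd, indefinite and unimodular, and
such forms are classified by $b_2^+$ and $b_2^-$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:D}]
The surfaces $X$ and $Y$ have equal Euler numbers and different signatures, so $[X]-[Y]$ is a non-zero multiple of
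$\beta_2$. Closed oriented simply connected smooth four-manifolds with isomorphic intersection forms are
$h$-cobordant~\cite{W4} and homeomorphic~\cite{F}. This applies to $X$ and to $Y$ with its orientation reversed.

As in~\cite{Kot}, the $h$-cobordism theorem~\cite{Smale} now shows that $X\times M$ and $Y\times M$ are diffeomorphic for every
simply connected variety $M$ of positive dimension. Taking $M=\C P^2$ and $M=Q$ gives $\beta_2^2\in\D_4$. Together with
Theorem~\ref{t:gen}, this shows that for $n\geq 3$ all monomials of degree $n$ other than $\beta_1^n$ lie in $\D_n$. So the
diffeomorphism invariants form a space of dimension at most one, which is spanned by the Euler number.

For homeomorphisms only the dimensions $n\leq 2$ are left. The case $n=1$ is trivial. For $n=2$ an invariant combination
vanishes on $\beta_2$, because $X$ and $Y$ are homeomorphic, and so it is a multiple of the Euler number.
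\end{proof}

\end{document}
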